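\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\muloc}{\mu\mathit{loc}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
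\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title{On the completeness of cluster structures from curve configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A collection of simple closed curves on a surface determines a Lagrangian skeleton. Shende, Treumann and Williams showed that the moduli space of rank one microlocal sheaves on it carries a partial cluster structure, which is complete if disk surgery can be iterated indefinitely.

We study completeness without iterating surgeries. It holds for every configuration with a given intersection quiver if and only if no quiver in the mutation class has two nonadjacent vertices. Almost all quivers satisfy this condition. In the other direction, completeness fails whenever two homologically independent geodesics on a closed surface cross but have intersection number zero. For acyclic quivers this is the only obstruction, and we identify exactly the quivers for which it is.
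\end{abstract}

\maketitle

\section{Introduction}

An exact Lagrangian surface contributes an algebraic torus, that of its rank one local systems, to a moduli space of objects of the Fukaya category. Under Lagrangian disk surgery this torus changes by a cluster transformation. One may therefore hope that a surface with several attached disks places an entire cluster variety inside the moduli space.

Shende, Treumann and Williams \cite{STW} made this precise. They attach disks to a surface $\cL$ along a configuration $\cC$ of co-oriented curves, and consider the moduli space $\cM_1(\L)$ of rank one microlocal sheaves on the resulting skeleton $\L$. Their main theorem gives $\cM_1(\L)$ a \emph{partial} cluster $\cX$-structure. It is partial because a surgery along one curve can make another curve cross itself, and then no surgery along the second is available. If this can always be avoided they call $\cC$ nondegenerate, and the structure is complete. They proved nondegeneracy for geodesics on a flat torus. Casals and Gao \cite{CG} later proved it for the configurations associated to positive braids, by means of a quiver with potential.

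Both results reach a cluster chart by constructing a Lagrangian for it. It is remarked in \cite[Sec.~1.2.2]{STW} that a moduli space might contain charts which surgery does not reach. We show that nondegeneracy can indeed be dropped for almost every quiver, and also that some hypothesis is needed in general.

The mechanism is as follows. The initial cluster variable $x_i$ can be read as the generization map of a constructible sheaf across the curve $C_i$. This gives a family of sheaves on $\cL$ over the whole cluster variety. A member of the family has the required microsupport unless $x_i=x_j=0$ for two curves which cross. So there are two questions. The first is algebraic: which cluster variables have common zeros? The second is geometric: at such a zero, can the family be repaired by using complexes of sheaves? For two curves of intersection number zero, we show that a repair would force the curves to bound more polygons than a hyperbolic surface allows.

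Both questions concern loci of codimension two. By Gross, Hacking and Keel \cite{GHK}, a cluster variety with principal coefficients is covered outside codimension two by one torus and its neighbors. Gammage and Le \cite{GL} proved mirror symmetry for such truncations, using skeleta of higher dimension. For certain cluster surfaces, Pascaleff \cite[Rem.~5.4]{P} observes that the neighboring charts and a few further points already cover everything. Our subject is the part which truncation omits.

\subsection{Main results}

\begin{definition}
Let $\cL$ be a compact connected oriented surface. A \emph{configuration} $\cC=\{C_1,\dots,C_n\}$ is a collection of co-oriented simple closed curves in general position, whose classes $e_i\in N=H_1(\cL;\Z)$ are nonzero. Put $b_{ij}=\langle e_i,e_j\rangle$. The \emph{quiver} of $\cC$ has $[b_{ij}]_+=\max(b_{ij},0)$ arrows from $i$ to $j$. The numbers $|b_{ij}|$, for $i\ne j$, are its \emph{weights}.
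\end{definition}

The quiver records only algebraic intersection numbers. The curves may have any number of further crossings. The seed $(N,\{e_i\})$ determines a cluster variety $\cX$, the union of the tori of all seeds obtained from it by mutation; see Section \ref{sec:variety}. Since the curves are embedded, \cite{STW} always provides open maps to $\cM_1(\L)$ from the initial torus and its $n$ neighbors.

\begin{definition}\label{def:complete}
The configuration is \emph{complete} if these $n+1$ charts extend to an open embedding $\cX\hookrightarrow\cM_1(\L)$.
\end{definition}

In that case $\cM_1(\L)$ has a complete cluster $\cX$-structure in the sense of \cite[Sec.~5]{STW}. Our definition asks in addition that all the charts overlap as they do in $\cX$.

Call a quiver \emph{gapless} if all its weights are nonzero, and \emph{mutation-gapless} if every quiver in its mutation class is gapless.

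\begin{theorem}\label{thm:all}
For any quiver $Q$ the following are equivalent.
\begin{enumerate}
\item Every configuration with quiver $Q$, on every surface, is complete.
\item $Q$ is mutation-gapless.
\end{enumerate}
Among the quivers on $n$ labeled vertices with weights at most $w$, a proportion $1-O_n(w^{-1/2})$ satisfy these conditions.
\end{theorem}

Proposition \ref{prop:large} gives explicit inequalities which imply (2). When (2) fails, the position of the curves matters. The basic obstruction is the following. It makes no assumption on the quiver or on the remaining curves.

\begin{theorem}\label{thm:obstruction}
Let $\cL$ be closed. Suppose that $C_1$ and $C_2$ bound no bigon, that $e_1,e_2$ are linearly independent, and that $\langle e_1,e_2\rangle=0$. If $\cC$ is complete, then $C_1$ and $C_2$ are disjoint.
\end{theorem}

The proof shows that a single chart is missing, namely a common chart for the seed $\mu_1\mu_2s=\mu_2\mu_1s$, where $s$ is the initial seed.

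\begin{definition}
A configuration is \emph{taut} if $\cL$ is closed, the $e_i$ are pairwise linearly independent, and no two curves bound a bigon. A quiver is \emph{resonant} if the initial cluster variables at two adjacent vertices have a common zero on some cluster torus, with principal coefficients.
\end{definition}

Closed geodesics of a hyperbolic or flat metric bound no bigons. Acyclic quivers and mutation-gapless quivers are nonresonant (Section \ref{sec:resonance}).

\begin{theorem}\label{thm:criterion}
Let $Q$ be a quiver.
\begin{enumerate}
\item Suppose $Q$ is nonresonant, for instance acyclic. A taut configuration with quiver $Q$ is complete if and only if any two of its curves with intersection number zero are disjoint. The ``if'' direction does not need tautness.
\item Suppose $Q$ is resonant. Then some taut configuration with quiver $Q$ satisfies $|C_i\cap C_j|=|b_{ij}|$ for all $i\neq j$ and is not complete.
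\end{enumerate}
\end{theorem}

When the complement of the curves in a closed surface is connected, Proposition \ref{prop:connected} gives a necessary and sufficient condition for every quiver.

\subsection{Further directions}

\subsubsection{Resonant quivers}
Our results do not decide the completeness of every individual configuration. In the remaining case, polygons with sides on three or more curves should play a role, as they do in \cite{CG}.

\begin{problem}
Characterize the complete taut configurations with a given resonant quiver.
\end{problem}

\subsubsection{Lagrangians}
We construct charts, and do not construct Lagrangians. When a longer sequence of surgeries is available, its chart agrees with ours on a dense open set, and we make no finer comparison.

\begin{problem}
Which charts of a complete but degenerate configuration come from embedded exact Lagrangians?
\end{problem}

\subsection*{Conventions}
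We work over $\C$, and all functors are derived. Quivers have no loops or oriented $2$-cycles. We orient $C_i$ so that the class $\alpha_i=\langle\,\cdot\,,e_i\rangle\in H^1(\cL;\Z)$ counts crossings of $C_i$ against its co-orientation, which is the direction of generization maps.

Following \cite[Sec.~3.3]{STW}, $\cM_1(\L)$ is the classical stack of objects without negative self-extensions in the (connected) component containing the rank one local systems. As there, scalar automorphisms are suppressed, so a map from $\cX$ means a map from $\cX\times B\C^\times$. The category of microlocal sheaves depends on a sign $\epsilon_i=\pm1$ for each disk. These signs are fixed and arbitrary. By a signed cluster structure we mean the result of substituting $\epsilon_iz^{e_i}$ for $z^{e_i}$ in the usual formulas.

\section{Common zeros of cluster variables}

\subsection{The cluster variety of a configuration}\label{sec:variety}

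We present $\cX$ as a torus quotient, in the manner of \cite{GHK}. Let $T=\Hom(N,\C^\times)$ be the torus of rank one local systems on $\cL$. We write $z^\gamma$ for the function on $T$ given by $\gamma\in N$. For $a\in\C^\times$ and $\alpha\in H^1(\cL;\Z)$, we write $a^\alpha\in T$ for the point $\gamma\mapsto a^{\alpha(\gamma)}$.

Put $p_i=\epsilon_iz^{e_i}$. Mutation at $k$ is given by
\[
e_k'=-e_k,\quad p_k'=p_k^{-1},\qquad e_i'=e_i+[b_{ik}]_+e_k,\quad p_i'=p_ip_k^{[b_{ik}]_+}\quad(i\ne k).
\]
The cluster $\cX$-transformation is the birational map $z\mapsto z\cdot(1+p_k(z))^{-\alpha_k}$ of $T$.

Let $\G=(\C^\times)^n$. Give $T\times\G$ the coordinates $(E,x)$, and define $\pi:T\times\G\to T$ by $\pi(E,x)=E\prod_ix_i^{\alpha_i}$. Mutation at $k$ fixes $E$ and the $x_i$ with $i\neq k$, and replaces $x_k$ by $x_k'$, where
\begin{equation}\label{eq:exchange}
x_kx_k'=\prod_ix_i^{[b_{ik}]_+}+p_k(E)\prod_ix_i^{[-b_{ik}]_+}=(1+p_k\circ\pi)\prod_ix_i^{[b_{ik}]_+}.
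\end{equation}
The map $\pi'$ of the mutated seed is
\[
\pi'=\pi\cdot\Big(\frac{\prod_i x_i^{[b_{ik}]_+}}{x_kx_k'}\Big)^{\alpha_k}=\pi\cdot(1+p_k\circ\pi)^{-\alpha_k},
\]
so \eqref{eq:exchange} lifts the $\cX$-transformation.

Iterating gives functions $x_i^t$ for every seed $t$. Up to Laurent monomials in the $p_i$, these are the cluster variables with principal coefficients, the coefficients being specialized to the $p_i$. In particular they are Laurent polynomials in each cluster \cite{FZ}. Let $A$ be the $\C[T]$-algebra which they generate. The locus in $\Spec A$ where $x_1^t,\dots,x_n^t$ are invertible is a torus $\cA_t=T\times\G$. Put $\cA=\bigcup_t\cA_t$.

The group $\G$ acts by $h\cdot(E,x)=(E\prod_i h_i^{-\alpha_i},hx)$. By \eqref{eq:exchange} and induction, the variables of each cluster are homogeneous, their degrees form a basis of $\Z^n$, and $\pi_t:\cA_t\to T$ is the quotient by a free action. The cluster variety is $\cX=\cA/\G$. It is a possibly nonseparated scheme, glued from the tori $\cA_t/\G$ along the $\cX$-transformations.

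If we regard the $p_i$ as independent invertible variables, the same exchange relations define the union $\cA_Q$ of the cluster tori with principal coefficients. It depends only on $Q$, and $\cA$ is its base change along $(p_i):T\to(\C^\times)^n$. Thus variables with no common zero on $\cA_Q$ have none on $\cA$.

\subsection{Resonance}\label{sec:resonance}

The first lemma is an observation of Muller \cite{Mu}. Arguments of this kind are common in the study of deep points \cite{BM,NS}.

\begin{lemma}\label{lem:cycle}
Fix a seed and a point of $\cA_Q$. If two adjacent variables of the seed vanish at the point, then so do all the variables on some oriented cycle. In particular acyclic quivers are nonresonant.
\end{lemma}

\begin{proof}
If $x_k$ vanishes, then one monomial in the middle of \eqref{eq:exchange} vanishes exactly when the other does. So in the full subquiver on the vanishing variables, a vertex with an incoming arrow also has an outgoing arrow. Following arrows produces a cycle.
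\end{proof}

\begin{proposition}\label{prop:gapless}
A quiver $Q$ is mutation-gapless if and only if no two initial cluster variables have a common zero on $\cA_Q$.
\end{proposition}

\begin{proof}
Fix a point of $\cA_Q$, and let $v(t)$ be the number of variables of the seed $t$ which vanish there. A mutation changes $v$ by at most one. If $t$ is gapless then $v(t)\neq2$, by Lemma \ref{lem:cycle}. Hence along a path of gapless seeds, either $v\le1$ throughout or $v\ge3$ throughout. Every point has $v(t)=0$ for some $t$, and this proves ``only if''.

Conversely, take a shortest path to a seed $t$ in which $b_{ij}=0$ for some $i\ne j$. On the torus of $\mu_i\mu_jt$, the variables $x_i^t$ and $x_j^t$ are units times the binomials $1+p_i^t\circ\pi_t$ and $1+p_j^t\circ\pi_t$. These have a common zero, since $p_i^t$ and $p_j^t$ are independent coordinates. If the path is empty we are done. Otherwise its last mutation is not at $i$ or $j$, since those mutations preserve $|b_{ij}|$. So $v\ge2$ at the seed before $t$. All seeds before $t$ are gapless, hence $v\geq2$ at the initial seed.
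\end{proof}

\subsection{Quivers with large weights}

The next argument is a variant of Warkentin's fork lemma \cite{W}, in which the in-neighbors or out-neighbors of a vertex are allowed to support oriented cycles.

\begin{proposition}\label{prop:large}
Suppose all weights of $Q$ are at least $2$, and that
\begin{equation}\label{eq:safe}
2b_{ji}\le b_{ik}b_{kj}\qquad\text{for every oriented triangle }i\to k\to j\to i.
\end{equation}
Then $Q$ is mutation-gapless.
\end{proposition}

\begin{proof}
Call $k$ \emph{safe} if \eqref{eq:safe} holds for all $i,j$. Say that a quiver has property $P(r)$ if all weights are at least $2$, every vertex other than $r$ is safe, and $i\to r\to j$ implies $j\to i$. It suffices to prove the following. If a quiver satisfies the hypothesis of the proposition, or has $P(r)$ for some $r\ne k$, then its mutation at $k$ has $P(k)$.

In both cases $k$ is safe. So for $i\to k\to j$ we have
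\[
b_{ij}'=b_{ij}+b_{ik}b_{kj}\ge\tfrac12b_{ik}b_{kj}\ge\max(b_{ik},b_{kj}).
\]
The other weights do not change. This gives the first and third parts of $P(k)$. It also shows that an oriented triangle through $k$ in the new quiver has its largest weight opposite $k$. Hence \eqref{eq:safe} holds at its other two vertices.

Consider an oriented triangle of the new quiver which avoids $k$. The vertices other than $k$ fall into two sides, the in-neighbors and the out-neighbors of $k$, and all arrows between the sides now point the same way. So the triangle lies on one side, and it was present with the same weights before the mutation. It remains to see that it does not contain $r$. Suppose it is $i\to r\to j\to i$, and work in the old quiver. If $k\to r$, then $P(r)$ gives $j\to k$, so $j$ and $r$ lie on opposite sides. If $r\to k$, then $P(r)$ gives $k\to i$, so $i$ and $r$ lie on opposite sides. Both are impossible.
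\end{proof}

\section{Microlocal sheaves}

\subsection{Objects and morphisms}

We recall the category $\muloc(\L)$ from \cite[Secs.~3.1, 3.2, 4.3]{STW}. An object has an underlying constructible complex $F$ on $\cL$, microsupported in the zero section and the positive conormals of the curves. At a crossing, the stalks in the four quadrants form a commutative square of generization maps, and the total complex of this square must be acyclic. The cone of the generization map across $C_i$ is then a local system of complexes on $C_i$. We write $M_i$ for its stalk at a chosen point and $m_i$ for its monodromy. The remaining datum, which extends the object over the $i$th disk, is a null-homotopy $u_i$ of $1+\epsilon_im_i$. A family over a ring is the same with perfect stalks over that ring.

We write $\Hom_\mu$ for morphisms in $\muloc(\L)$ and $\Hom$ for morphisms of the underlying complexes. By definition $\End_\mu(F)$ is the homotopy fiber product of $\End(F)$ and $\bigoplus_i\End(M_i)$ over $\bigoplus_iC^*(C_i)\otimes\End(M_i)$. This gives an exact triangle
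\begin{equation}\label{eq:triangle}
\End_\mu(F)\longrightarrow\End(F)\xrightarrow{\ \tau\ }\bigoplus_i\End(M_i)[-1].
\end{equation}
Similarly $\Hom_\mu=\Hom$ when either argument is a local system on $\cL$.

If $\cL$ is closed, we have
\begin{equation}\label{eq:CY}
\Ext^q_\mu(F,F)\cong\Ext_\mu^{2-q}(F,F)^\vee.
\end{equation}
Indeed, Shende and Takeda \cite{ST} show that the category of a compact arboreal space is Calabi--Yau if an orientation class in $H^1(\L;\Z/2)$ vanishes. This group injects into $H^1(\cL;\Z/2)$, and the class vanishes there because $\cL$ is oriented.

\subsection{Sheaves with rank one stalks}

For $E\in T$ and $x\in\C^n$, let $F(E,x)$ be the sheaf on $\cL$ which has the same stalks as $E$, and whose generization map across $C_i$ is that of $E$ multiplied by $x_i$. If all $x_i$ are nonzero, it is the local system $\pi(E,x)$. At a crossing of $C_i$ and $C_j$, its total complex is the Koszul complex of $(x_i,x_j)$. The definition makes sense in families.

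\begin{proposition}\label{prop:embedding}
Let $Y\subset\Spec A$ be the open set where $x_i$ and $x_j$ are not both zero whenever $C_i$ crosses $C_j$. The sheaves $F(E,x)$ underlie an open embedding $[Y/\G]\hookrightarrow\cM_1(\L)$ which extends the initial chart and its neighbors. In particular $\cC$ is complete if $\cA\subset Y$.
\end{proposition}

\begin{proof}
For a set $S$ of indices of pairwise disjoint curves, let $Y_S\subset\Spec A$ be the locus where $x_j\ne0$ for all $j\notin S$. These sets cover $Y$. For $i\in S$ put $u_i=x_i'/\prod_jx_j^{[b_{ji}]_+}$. Neither this denominator nor $p_i\circ\pi$ involves a variable indexed by $S$. We claim that
\begin{equation}\label{eq:YS}
\C[Y_S]=\C[T]\big[x_j^{\pm1}\ (j\notin S),\ x_i,u_i\ (i\in S)\big]\big/\big(x_iu_i-1-p_i\circ\pi\big)_{i\in S}.
\end{equation}
The right side is a free module over $\C[T][x_j^{\pm1}]$. Its generic fiber is a torus, because $e_i\neq0$. So it is a domain, and it embeds in the left side. We must show that it contains every cluster variable. It is enough to do this with principal coefficients and then specialize. With principal coefficients we can solve the relations for the $p_i$ with $i\in S$. Thus the spectrum is smooth, with the $x_i$ and $u_i$ among its coordinates. Outside codimension two it is covered by the initial torus and its mutations at the elements of $S$. Cluster variables are regular on these tori, and \eqref{eq:YS} follows.

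Let $\cM_S$ be the stack of objects with $M_j=0$ for $j\notin S$, all of whose stalks on $\cL$ are lines in degree zero. These are open conditions, and by \eqref{eq:triangle} such objects have no negative self-extensions. They have the following description \cite[Sec.~4.3]{STW}, which goes back to \cite{BK}. An object consists of a rank one local system on $\cL$ cut along the $C_i$ with $i\in S$, together with maps $x_i:P_i\to P_i'$ and $u_i:P_i'\to P_i$ between its restrictions to the two sides of $C_i$. These satisfy
\[
u_ix_i=1+\epsilon_i\,m(P_i),\qquad x_iu_i=1+\epsilon_i\,m(P_i'),
\]
where $m$ denotes monodromy. The same holds over any base ring. Indeed $M_i$ is the two-term complex $P_i\to P_i'$, so a null-homotopy is just such a map $u_i$, and there are no higher homotopies.

In rank one the two equations give $m(P_i)=m(P_i')$. So the choices of isomorphisms $P_i\cong P_i'$ of local systems form a $(\C^\times)^S$-torsor over $\cM_S$. Such a choice reglues the local system to a point $E\in T$, and turns $x_i,u_i$ into scalars with $x_iu_i=1+p_i(E)$. By \eqref{eq:YS}, the torsor is the slice $\{x_j=1\text{ for }j\notin S\}$ of $Y_S$. Hence $[Y_S/\G]\cong\cM_S$, with underlying sheaf $F(E,x)$. Since $Y_S$ is irreducible and contains the initial torus, $\cM_S\subset\cM_1(\L)$.

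Where $x_i$ is invertible, $M_i=0$ and $u_i$ is unique. So these isomorphisms agree on overlaps, and they identify $Y_S\cap Y_{S'}=Y_{S\cap S'}$ with $\cM_S\cap\cM_{S'}=\cM_{S\cap S'}$. They therefore glue to an open embedding. Finally, the chart given by surgery on the $k$th disk is the locus $u_k\ne0$ in $\cM_{\{k\}}$ \cite[Sec.~4.4]{STW}. This is the image of the $k$th neighboring torus.
\end{proof}

\section{Obstructions in codimension two}

In this section $\cL$ is closed. Outside $Y$ the sheaf $F(E,x)$ has the wrong microsupport. It could still happen that the family on $Y$ extends in another way, by complexes which are nonzero in many degrees and on many disks. To exclude this we compare an arbitrary extension with $F(E,x)$.

\subsection{An index for extensions}

Let $R$ be a regular local ring of dimension two, and let $U$ be its punctured spectrum. Line bundles on $U$ are trivial, and a free $R$-module of finite rank is the module of sections of its restriction to $U$.

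Suppose $P,P'$ are finitely generated $R$-modules which are identified over $U$. Let $P''\subset P\oplus P'$ consist of the pairs which agree over $U$. The projections of $P''$ to $P$ and $P'$ have kernels and cokernels of finite length. Put
\[
[P':P]=\chi\big(\mathrm{Cone}(P''\to P')\big)-\chi\big(\mathrm{Cone}(P''\to P)\big),
\]
where $\chi$ is the alternating sum of the lengths of the cohomology modules. For perfect complexes identified over $U$, put $[K':K]=\sum_q(-1)^q[H^qK':H^qK]$.

This is the usual relative Euler characteristic. It is additive under composition of identifications, and in exact triangles which are identified over $U$. It equals $\chi(\mathrm{Cone}\,f)$ if the identification comes from a map $f:K\to K'$. It vanishes for two free modules.

\subsection{Configurations with connected complement}

\begin{proposition}\label{prop:connected}
Suppose $\cL\setminus\bigcup_iC_i$ is connected. Then $\cC$ is complete if and only if $x_i$ and $x_j$ have no common zero on $\cA_Q$ whenever $C_i$ crosses $C_j$.
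\end{proposition}

\begin{proof}
Sufficiency is Proposition \ref{prop:embedding}. For necessity, note that for each $i$ there is a loop which crosses $C_i$ once and misses the other curves. So the $e_i$ are part of a basis of $N$, and $\cA$ is the product of $\cA_Q$ with a torus. By \cite[Thm.~3.9]{GHK}, the union $\cA^\circ$ of the initial torus and its neighbors has complement of codimension at least two in $\cA$.

Suppose $C_i$ crosses $C_j$, and let $Z$ be a component of $\{x_i=x_j=0\}\subset\cA$. It misses $\cA^\circ$, so its codimension is exactly two. Let $R$ be the local ring at its generic point. Then $U$ maps to $\cA^\circ$. If $\cC$ is complete, we obtain a family $F'$ of microlocal sheaves over $R$ which is isomorphic over $U$ to $F=F(E,x)$.

The index $[F'_q:F_q]$ of the stalks at $q$ is locally constant on the complement of the curves, hence constant. So the index of the two total complexes at a crossing is zero, being an alternating sum of four equal numbers. But at a crossing of $C_i$ and $C_j$, the total complex of $F'$ is acyclic, while that of $F$ is a shift of $R/(x_i,x_j)$. This module has finite nonzero length, a contradiction.
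\end{proof}

\begin{lemma}\label{lem:plumb}
Prescribe, for each pair $i<j$, the numbers of positive and of negative crossings of $C_i$ with $C_j$. These numbers are realized by a configuration with connected complement on a closed surface.
\end{lemma}

\begin{proof}
Take $n$ oriented annuli with cores $C_i$, and plumb them once for each prescribed crossing. Then glue one connected oriented surface along all the boundary circles. The complement of the cores is connected, so their classes are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
If $Q$ is mutation-gapless, then $\cA\subset Y$ by Proposition \ref{prop:gapless}, and Proposition \ref{prop:embedding} applies. Otherwise some $x_i,x_j$ have a common zero on $\cA_Q$. Use Lemma \ref{lem:plumb} to realize $Q$ so that $C_i$ crosses $C_j$, adding two crossings of opposite signs if $b_{ij}=0$. This configuration is not complete, by Proposition \ref{prop:connected}.

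For the last statement, let $w\geq2$. If all weights lie between $\sqrt{2w}$ and $w$, then Proposition \ref{prop:large} applies. This excludes a proportion $O_n(w^{-1/2})$ of the quivers.
\end{proof}

\subsection{Two curves of intersection number zero}\label{sec:setup}

We turn to Theorem \ref{thm:obstruction}. Assume its hypotheses, assume that $\cC$ is complete, and suppose that $c=|C_1\cap C_2|$ is positive. The number $c$ is even. The genus $g$ of $\cL$ is at least two, since $e_1,e_2$ span an isotropic plane.

Let $R=\C[[x_1,x_2]]$. Since $e_1,e_2$ are independent, the map $(p_1,p_2):T\to(\C^\times)^2$ is smooth and surjective. Choose $E\in T(R)$ with $1+p_i(E)=x_i$ for $i=1,2$. Setting $x_1'=x_2'=x_3=\dots=x_n=1$ gives an $R$-point of the torus $\cA_{\mu_2\mu_1s}$. By \eqref{eq:exchange}, the first two initial variables take the values $x_1,x_2$ there, and $U$ maps to $\cA_{\mu_1s}\cup\cA_{\mu_2s}$.

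Let $F=F(E,x)$, a sheaf of $R$-modules which is locally constant away from $C_1\cup C_2$. Over $U$ it is a family of microlocal sheaves, with $u_1=u_2=1$. By completeness there is a family $F'$ of microlocal sheaves over $R$, isomorphic to this one over $U$, whose closed fiber $F_0'$ lies in the image of $\cX$. Put
\[
\nu=[\Gamma(\cL,F'):\Gamma(\cL,F)].
\]
We will show that $\nu=-c/2$, and then that $\nu>-c/2$. We need two preliminary facts.

\begin{lemma}\label{lem:index}
Let $G,G'$ be constructible complexes of $R$-modules with perfect stalks, on $\cL$ or on a point, which are identified over $U$. Suppose all their stalks have Euler characteristic $d$. Put $\nu'=[\Gamma(G'):\Gamma(G)]$. Then
\[
[\End(G'):\End(G)]=2d\nu',\qquad[\Gamma(G'\otimes\xi):\Gamma(G\otimes\xi)]=r\nu'
\]
for every local system $\xi$ of free $R$-modules of rank $r$.
\end{lemma}

\begin{proof}
The identification is a class in $H^0(U,\Hom(G,G'))$. By Deligne's formula for cohomology on $U$, it comes from a map $J\otimes G\to G'$, where $J$ is an ideal of finite colength. Comparing both $G$ and $G'$ with $J\otimes G$, we may assume that it comes from a map $G\to G'$. The cone $D$ of this map has stalks of finite length.

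Comparing both endomorphism complexes with $\Hom(G,G')$, we find that the first index is $\chi\Hom(G,D)+\chi\Hom(D,G')$. The second is $\chi\Gamma(D\otimes\xi)$, and $\nu'=\chi\Gamma(D)$. All these expressions are additive in $D$, so we may evaluate them when $D$ is a sheaf killed by the maximal ideal. In terms of the closed fibers, we then have
\[
\Hom_R(G,D)=\Hom_\C(G_0,D),\qquad\Hom_R(D,G')=\Hom_\C(D,G_0')[-2].
\]
The class of a constructible complex in the Grothendieck group is determined by the Euler characteristics of its stalks \cite[Thm.~9.7.1]{KS}. So we may replace $G_0$ and $G_0'$ by $d$ times the constant sheaf, and $\xi$ by $r$ times the constant sheaf. Finally $\chi\Hom(D,\C)=\chi\Gamma(D)$ by Poincar\'e--Verdier duality.
\end{proof}

\begin{lemma}\label{lem:smooth}
The cohomology modules of $\End_\mu(F')$ are free over $R$. For generic $z\in T$, the complex $\Gamma(\cL,F_0'\otimes z)$ has cohomology only in degree one.
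\end{lemma}

\begin{proof}
The object $F_0'$ has no negative self-extensions. It lies in an open torus of dimension $2g$, so $\Ext^0_\mu$ and $\Ext^1_\mu$ have dimensions $1$ and $2g$. By \eqref{eq:CY}, the Betti numbers of $\End_\mu(F'_0)$ are $1,2g,1$. The generic fiber of $F'$ is a rank one local system, and has the same Betti numbers. Hence a minimal free model of $\End_\mu(F')$ has zero differential.

Let $\cF$ be the universal family over the local ring $\cO$ of $\cX$ at $F_0'$. A minimal model of $\Hom_\mu(\cF,F_0'\otimes\cO)$ has the form $\cO\to\cO^{2g}\to\cO$. If its first differential were zero, the identity of $F_0'$ would extend to a map $\cF\to F_0'\otimes\cO$. This map would be an isomorphism by Nakayama's lemma, which is impossible for an open embedding. So for generic $z$, the complex $\Hom(z,F_0')$ has cohomology only in degrees one and two. The same argument gives $\Ext^0(F_0',z)=0$. By Poincar\'e--Verdier duality, $\Ext^2(z,F_0')=0$.
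\end{proof}

\subsection{Counting crossings}

\begin{proposition}\label{prop:crossings}
We have $\nu=-c/2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:index} we must show that $[\End(F'):\End(F)]=-c$.

\emph{A cochain model.}
Choose a cell decomposition of $\cL$ transverse to $C_1\cup C_2$, with the following properties. Each edge meets $C_1\cup C_2$ at most once. Each $2$-cell misses $C_1\cup C_2$, or meets it in one arc, or is a product neighborhood of a crossing.

On an interval which crosses $C_i$, the endomorphism complex of $F$ is $R^2\to R$, $(a,b)\mapsto x_i(b-a)$. Its compactly supported version is $R[-1]$, which we identify with $x_i^{-1}R[-1]$ so that the coboundary from the endpoints is $b-a$. The K\"unneth formula gives the corresponding statement for $2$-cells. Filtering by skeleta, we find that $\End(F)$ is a subcomplex of the cellular cochains $C^*(\cL;R[(x_1x_2)^{-1}])$. It consists of the cochains whose value on a cell lies in $R$, $x_i^{-1}R$ or $(x_1x_2)^{-1}R$, according as the cell meets neither curve, only $C_i$, or both.

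Let $K\subset\End(F)$ be the subcomplex whose values on the $c$ crossing cells lie in $x_1^{-1}R+x_2^{-1}R$. The quotient is $\C^c[-2]$, so $[\End(F):K]=c$. It remains to prove that $[\End(F'):K]=0$.

The quotient of $K$ by $C^*(\cL;R)$ is $\bigoplus_{i=1,2}C^*(C_i;x_i^{-1}R/R)[-1]$. A map from a torsion module to a free module vanishes, so we have exact sequences
\begin{equation}\label{eq:K}
0\to H^q(\cL;R)\to H^qK\to\bigoplus_{i=1,2}H^{q-1}(C_i;x_i^{-1}R/R)\to0.
\end{equation}
Thus $H^0K=R$. The module $H^1K$ is obtained from $H^1(\cL;R)$ by adjoining $x_1^{-1}\alpha_1$ and $x_2^{-1}\alpha_2$, where $\alpha_i$ is represented by the cocycle supported on the edges which cross $C_i$. It is free, because $\alpha_1,\alpha_2$ are linearly independent.

\emph{The map $\tau$ over $U$.}
For $i=1,2$ we have $M_i=[R\xrightarrow{x_i}R]$. The cohomology of $\End(M_i)$ is $R/x_i$ in degrees zero and one. It is generated by $\mathrm{id}$ and by the degree one map $\eta$ given by $1\in R$. Put $B=\bigoplus_{i=1,2}\End(M_i)[-1]$.

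We compute the map $\tau$ of \eqref{eq:triangle} near the divisor $x_i=0$ of $U$, where the other variable is invertible. Restricting to an annulus around $C_i$ and taking cones gives a map $\End(F)\to C^*(C_i)\otimes\End(M_i)$. Here the endomorphisms form a constant local system because the monodromy is scalar. Let $\theta$ generate $H^1(C_i)$. Up to signs, the map sends
\[
\beta\mapsto\beta(e_i)\,\theta\cdot\mathrm{id}\quad(\beta\in H^1(\cL)),\qquad x_i^{-1}\alpha_i\mapsto\eta,\qquad x_i^{-1}\omega\mapsto\theta\eta,
\]
where $\omega$ is the cochain with value $1$ on a single $2$-cell meeting $C_i$. The homotopy $u_i$ identifies the cone with a constant local system by the map $1\pm\theta u_i$. Conjugating by this map, we find that $\tau$ sends a class which restricts to $a+\theta b$ to $b\pm[u_i,a]$. (The twisted monodromy $1-x_iu_i$ acts as $1$ on these cohomology groups.) Here $[u_i,\eta]=\mathrm{id}$, since $u_i=1$.

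In degree two, $\tau$ is therefore the surjection in \eqref{eq:K}, up to signs. In degree one, its $i$th component sends $\beta$ to $\pm\beta(e_i)$ and $x_i^{-1}\alpha_i$ to $\pm1$. For $\{i,j\}=\{1,2\}$ it sends $x_j^{-1}\alpha_j$ to $0$, because $\alpha_j(e_i)=0$. These values are regular, so $\tau$ extends over $\Spec R$ to a map $H^1K\to R/x_1\oplus R/x_2$. This map is surjective because $e_1,e_2$ are independent. Its kernel is free, since the source is free and the target has projective dimension one. In every degree, then, $\tau$ extends to a surjection $H^qK\to H^qB$ with free kernel.

\emph{Comparison.}
Let $B'=\bigoplus_{k=1}^n\End(M_k')[-1]$ be the third term of \eqref{eq:triangle} for $F'$. Its cohomology is torsion. By Lemma \ref{lem:smooth}, the triangle gives surjections $H^q\End(F')\to H^qB'$ with free kernels. Over $U$ these are identified with the surjections just found. Two free modules have index zero, so $[\End(F'):K]=[B':B]$. This last index vanishes by Lemma \ref{lem:index}, applied on a point with $d=0$ to each pair $M_k,M_k'$.
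\end{proof}

\subsection{Counting polygons}

\begin{proposition}\label{prop:polygons}
We have $\nu>-c/2$.
\end{proposition}

\begin{proof}
The curves $C_1,C_2$ are essential, are not isotopic, and bound no bigon. So they are in minimal position, and we may choose a hyperbolic metric for which both are geodesics \cite[Chs.~1, 2]{FM}.

\emph{Two subsurfaces.}
Let $\varpi:\widehat\cL\to\cL$ be the $\Z^2$-cover, possibly disconnected, defined by $(\alpha_1,\alpha_2)$. Away from the lifted curves it carries a locally constant function $h=(h_1,h_2)$ which identifies each fiber with $\Z^2$. The component $h_i$ increases by one when we cross a lift of $C_i$ against its co-orientation. Since $\alpha_i(e_j)=0$ for $i,j\in\{1,2\}$, every lift of $C_1$ or $C_2$ is a circle. Let $\Sigma^+$ be the interior of the closure of $\{h_1\ge0,\ h_2\ge0\}$. Let $\Sigma^-$ be the closure of $\{h_1<0,\ h_2<0\}$.

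Each crossing has exactly one lift around which $h$ takes the values $\{-1,0\}^2$. There $\Sigma^+$ and $\Sigma^-$ occupy opposite quadrants. These $c$ points are all the corners of either subsurface, and are the only points where their closures meet. Both subsurfaces are locally convex. So each component is $\pi_1$-injective, and is covered by a convex subset of the hyperbolic plane.

Consider a simply connected component. Its boundary is nonempty, because $h_1$ is unbounded above and below on each component of $\widehat\cL$. None of its sides is a whole circle. So it has finitely many sides, each a compact arc between corners, and it is a bounded convex polygon. Its sides alternate between the two curves, so it has at least four corners. We call such components \emph{polygons}. Thus
\begin{equation}\label{eq:count}
\text{each of $\Sigma^+$, $\Sigma^-$ contains at most $c/4$ polygons.}
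\end{equation}
If equality holds for one of them, then each of its corners belongs to a polygon.

\emph{A generic local system.}
Suppose polygons $P\subset\Sigma^-$ and $P'\subset\Sigma^+$ share at least one corner. Fix paths from a base point of $\cL$ to the images of a point of $P$ and a point of $P'$. Each shared corner $v$ then gives an element $\gamma_v\in\pi_1(\cL)$, by passing from $P$ to $P'$ through $v$. These elements are distinct. Indeed, two convex polygons in the hyperbolic plane which lie in opposite quadrants at a common vertex meet only there.

Put $r=c$. We choose a representation $\xi:\pi_1(\cL)\to GL_r(\C)$ with the following properties, where $E_0$ is the closed fiber of $E$.
\begin{enumerate}
\item[(a)] $\Gamma(\cL,F_0'\otimes E_0^{-1}\otimes\xi)$ has cohomology only in degree one.
\item[(b)] $\xi(\gamma)-1$ is invertible for all $\gamma\ne1$.
\item[(c)] For all $P,P'$ as above and all choices of signs, $\sum_v\pm\xi(\gamma_v)\ne0$.
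\end{enumerate}
These are countably many Zariski open conditions on $\Hom(\pi_1(\cL),GL_r(\C))$, which is irreducible \cite{RBC}. So it is enough to satisfy each separately. By Lemma \ref{lem:smooth}, a sum of generic characters satisfies (a). For (b) and (c), lift the hyperbolic holonomy to $SL_2(\mathbb R)$ and take its $(c-1)$st symmetric power. As $c-1$ is odd, the eigenvalues of a nontrivial element are odd powers of a real number of modulus different from one. This gives (b). For generic $y\in\C^2$ the vectors $\gamma_vy$ are pairwise nonproportional. There are at most $c$ of them, so their $(c-1)$st powers are linearly independent. This gives (c).

\emph{The index.}
Put $D=\Gamma(\cL,F\otimes E^{-1}\otimes\xi)$, and define $D'$ in the same way from $F'$. Our cell decomposition represents $D$ by a complex of free modules in degrees $0,1,2$. By (a), $D'=V[-1]$ with $V$ free. Since $D$ and $D'$ agree over $U$, we have $H^0D=0$, and $H^2D$ has finite length.

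The local cohomology of $R$ at the closed point is $I[-2]$, where
\[
I=R[(x_1x_2)^{-1}]\big/\big(R[x_1^{-1}]+R[x_2^{-1}]\big).
\]
So the local cohomology sequence of $D$ reads
\[
0\to H^1D\to V\to H^0(D\otimes I)\xrightarrow{\ \partial\ }H^2D.
\]
Together with Lemma \ref{lem:index}, this gives
\begin{equation}\label{eq:nu}
-r\nu=-[D':D]=\dim\ker\partial+\dim H^2D.
\end{equation}

We compute these terms over $\C[x_1,x_2]$, where the sheaf $F\otimes E^{-1}=F(1,x)$ is defined. Associate to a point of $\widehat\cL$ the monomial $x_1^{h_1}x_2^{h_2}$. This identifies $F(1,x)$ with $\varpi_!\C_{\Sigma^+}$, and $F(1,x)\otimes I$ with $\varpi_!\C_{\Sigma^-}$. The source and target of $\partial$ become $H^0_c(\Sigma^-;\xi)$ and $H^2_c(\Sigma^+;\xi)$. By (b), a component which is not simply connected has neither invariants nor coinvariants, and contributes nothing. Each polygon contributes $\C^r$. Multiplication by $x_i$ is a deck transformation, which carries each polygon of $\Sigma^+$ into a component of larger area. So $x_i$ acts nilpotently on $H^2_c(\Sigma^+;\xi)$, and passing to the completion $R$ changes nothing.

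By \eqref{eq:count} and \eqref{eq:nu} we now have $-\nu\le c/2$. Equality would force $\partial=0$, and would force every corner to lie on polygons of both $\Sigma^+$ and $\Sigma^-$. In particular some polygons $P,P'$ would share a corner.

The map $\partial$ is the iterated connecting map of the \v Cech complex of $(x_1,x_2)$. On $\widehat\cL$ this complex is the exact sequence
\[
0\to\C_{\Sigma^+}\to\C_{\{h_1\ge0\}}\oplus\C_{\{h_2\ge0\}}\to\C_{\widehat\cL}\to\C_{\Sigma^-}\to0,
\]
where $\{h_i\geq0\}$ denotes the open subsurface. Its extension class is a sum of local contributions at the corners, since the closures of $\Sigma^\pm$ meet only there. At a corner it is the external product of the connecting classes of two half-lines, and so is a generator. Hence $\partial$ sends a section over $P$ to the signed sum of its values at the corners of $P$, each placed in the opposite component of $\Sigma^+$. The block of $\partial$ from $P$ to $P'$ is therefore $\sum_v\pm\xi(\gamma_v)$. This is nonzero by (c), so equality is impossible.
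\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
If $c>0$, Propositions \ref{prop:crossings} and \ref{prop:polygons} contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $Q$ be nonresonant. At any point of $\cA$, the vanishing initial variables index curves whose pairwise intersection numbers are zero. If all such curves are disjoint, then $\cA\subset Y$, and $\cC$ is complete by Proposition \ref{prop:embedding}. For taut configurations the converse is Theorem \ref{thm:obstruction}.

Let $Q$ be resonant. Realize it by Lemma \ref{lem:plumb} with $|C_i\cap C_j|=|b_{ij}|$. The classes are independent. There are no bigons, since all crossings of a given pair have the same sign. By Proposition \ref{prop:connected} this configuration is not complete.
\end{proof}

\section{Examples}

\begin{example}[Two curves]
A taut configuration of two curves fails to be complete exactly when the curves cross and have intersection number zero. For instance, use Lemma \ref{lem:plumb} to make two curves with two crossings of opposite signs. This configuration is not complete. Now make two curves with crossings of signs $+,+,-$. They bound no bigon, so crossings of both signs survive every isotopy, and surgery along either curve makes the other cross itself. The configuration is degenerate. Nevertheless $\cM_1(\L)$ contains the whole cluster variety, which is of type $A_2$.
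\end{example}

\begin{example}[Three curves]
A quiver on three vertices with a zero weight is acyclic. By Lemma \ref{lem:cycle} and Proposition \ref{prop:gapless}, the resonant quivers on three vertices are therefore those which are gapless but not mutation-gapless. The smallest is the oriented triangle with weights $1,1,1$. So completeness can fail for three curves which pairwise meet once.

By contrast, the oriented triangle with weights $3,3,3$ satisfies Proposition \ref{prop:large}. It is the quiver of the three flat geodesics which \cite[Sec.~6]{STW} associates to Vianna's tori. By Theorem \ref{thm:all}, any three simple closed curves with these intersection numbers, on a surface of any genus, form a complete configuration.
\end{example}

\end{document}
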